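\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ub}{\overline{u}}
\newcommand{\uh}{\hat{u}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title[Irreversible reaction-diffusion networks]{Convergence to equilibrium for irreversible reaction-diffusion networks}
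\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long time behaviour of mass action reaction-diffusion systems whose rate constants are limits of complex balanced ones. This class contains the irreversible enzyme reaction, all systems in extended detailed balance, and all networks of deficiency zero, weakly reversible or not, with any rate constants. For arbitrary positive diffusion coefficients and in every dimension, each bounded solution converges uniformly to a single constant equilibrium. For closed bimolecular networks all solutions with bounded data are covered. Every species, including those that die out, becomes spatially uniform at any exponential rate below that of the slowest heat equation in the system. The distance to the equilibrium either decays exponentially or is not integrable in time, and an explicit matrix decides which. The main tools are a Harnack inequality for mass action kinetics and a bounded substitute for the chemical potentials.
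\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Many reaction mechanisms contain steps that are treated as irreversible. The basic example is enzyme catalysis,
\begin{equation}\label{ER}
E+S\rightleftharpoons C\longrightarrow E+P,
\end{equation}
whose reaction-diffusion system was analysed by Braukhoff, Einav and Tang \cite{BET21}. They expected their approach to reach many other irreversible systems. Here we treat all the networks that arise from complex balanced ones when some of the rate constants are sent to zero.

\subsection{The setting of the problem}
Consider $N$ species and finitely many reactions $y_r\to y_r'$, $r\in\RR$, with rate constants $k_r>0$. The \emph{source} $y_r$ and the \emph{product} $y_r'$ belong to $\mathbb{N}_0^N$ and are called \emph{complexes}. With $\nu_r=y_r'-y_r$ and $u^y=\prod_i u_i^{y_i}$, the law of mass action gives the vector field $R(u)=\sum_r k_ru^{y_r}\nu_r$ and the system
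\begin{equation}\label{Sys}
\begin{cases}
\partial_tu_i-d_i\Delta u_i=R_i(u), & x\in\Omega,\ t>0,\\
\partial_{\mathbf n}u_i=0, & x\in\partial\Omega,\ t>0,\\
u_i(\cdot,0)=u_{i,0}\geq0, & u_{i,0}\in L^\infty(\Omega).
\end{cases}
\end{equation}
Here $d_i>0$, and $\Omega\subset\R^n$ is a bounded connected smooth domain with $|\Omega|=1$. Solutions are classical for $t>0$. We write $\ub=\int_\Omega u\,dx$ and $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$, and we put
\[
\gamma_*=\lambda_1\min_i d_i,
\]
where $\lambda_1$ is the first positive Neumann eigenvalue of $-\Delta$.

A state $\uh\in[0,\infty)^N$ is \emph{balanced} if inflow equals outflow at every complex $y$:
\[
\sum_{r:\,y_r'=y}k_r\uh^{y_r}=\sum_{r:\,y_r=y}k_r\uh^{y_r}.
\]
Balanced states are equilibria. The system is \emph{complex balanced} \cite{HJ72} if it has a strictly positive balanced state. This forces the network to be \emph{weakly reversible}, that is, each reaction lies on a directed cycle of reactions. Thus \eqref{ER} is not complex balanced.

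\begin{definition}
The system is \emph{limit balanced} if there is a sequence of complex balanced systems, with complexes in a fixed finite set, whose rate constants converge to its rate constants. An absent reaction is given the rate constant zero.
\end{definition}

Lemma \ref{lem:structure} gives a finite criterion for this property. Two large families have it.
\begin{itemize}
\item The systems obeying the \emph{extended principle of detailed balance} of Gorban and Yablonsky \cite{GY11}, which are the irreversible limits of detailed balanced systems.
\item All networks of \emph{deficiency zero}, with arbitrary rate constants. The deficiency is the number of complexes, minus the number of connected components of the reaction graph, minus $\dim\operatorname{span}\{\nu_r\}$.
\end{itemize}
The reaction \eqref{ER} belongs to both.

\subsection{Known results}
For detailed and complex balanced systems without boundary equilibria, the entropy method yields exponential convergence \cite{DF06,MHM15,DFT17,FT18}. The work on the global attractor conjecture and on persistence for the reaction ODE \cite{Cra15,Ope26,LNWH26} shows that trajectories stay away from the boundary of the orthant. It assumes weak reversibility, whereas the solutions studied here typically tend to that boundary.

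For irreversible networks with diffusion the results are much more limited. First order networks are treated in \cite{FPT17}, the reaction \eqref{ER} in \cite{BET21}, and some further specific networks by Nguyen and Tang \cite{NT24}. We know of no convergence theorem for a general nonlinear class.

The picture is incomplete even without diffusion. Gorban, Mirkes and Yablonsky \cite{GMY13} describe the $\omega$-limit sets under extended detailed balance as sets of equilibria on certain faces of the orthant. For a network of deficiency zero that is not weakly reversible, the Deficiency Zero Theorem \cite{Fei87} excludes positive equilibria and positive periodic orbits. Agarwal, Craciun, Deshpande and Jin \cite{ACDJ26} recently proved \emph{weak extinction} for such networks when the invariant polyhedra are bounded: some concentration has lower limit zero. They obtain \emph{strong extinction}, meaning that a concentration tends to zero, for linear networks. Their convergence theorem assumes that there are finitely many equilibria.

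\subsection{Main results}
Each component of a solution is either identically zero or strictly positive for $t>0$. Species of the first kind can be deleted (Remark \ref{rem:positive}), and we assume that this has been done.

\begin{theorem}\label{thm:main}
Let the system be limit balanced, and let $u$ be a global solution of \eqref{Sys} with $u_i\leq K$ for all $i$. Then there is a balanced state $u_\infty\in[0,K]^N$ such that
\begin{equation}\label{eq:conv}
\lim_{t\to\infty}\norm{u(t)-u_\infty}_\infty=0.
\end{equation}
Moreover, for every $\gamma\in(0,\gamma_*)$,
\begin{equation}\label{eq:hom}
\max_i\Big\lVert\frac{u_i(t)}{\ub_i(t)}-1\Big\rVert_\infty\leq Ce^{-\gamma t},\qquad t\geq1,
\end{equation}
where $C$ depends only on the reactions, their rate constants, $\Omega$, the $d_i$, $K$ and $\gamma$.
\end{theorem}

The speed of \eqref{eq:conv} is governed by the species that die out. Let
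\[
Z=\{i: u_{\infty,i}=0\},\qquad M=\big(\partial_jR_i(u_\infty)\big)_{i,j\in Z}.
\]
Let $s(M)$ be the largest real part of an eigenvalue of $M$, with $s(M)=-\infty$ if $Z=\emptyset$.

\begin{theorem}\label{thm:rate}
In the situation of Theorem \ref{thm:main} we have $s(M)\leq0$.
\begin{enumerate}[(i)]
\item Suppose that $s(M)<0$. Let $\omega$ be the infimum of $-\operatorname{Re}\lambda$ over the non-zero eigenvalues $\lambda$ of $R'(u_\infty)$. Then $\omega>0$, and
\[
\norm{u(t)-u_\infty}_\infty=O(e^{-\beta t})\qquad\text{for every }\beta<\min(\gamma_*,\omega).
\]
\item If $s(M)=0$, then $\int_0^\infty\norm{u(t)-u_\infty}_\infty\,dt=\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dz}
For any network of deficiency zero, any rate constants and any $d_i>0$, every bounded solution of \eqref{Sys} converges uniformly to a constant equilibrium and satisfies \eqref{eq:hom}. The source of each reaction that lies on no directed cycle contains a species whose concentration tends to zero.
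\end{corollary}

To our knowledge the corollary is new already for spatially constant solutions, where it upgrades the weak extinction of \cite{ACDJ26} to strong extinction and convergence.

\begin{remark}\label{rem:bimolecular}
Suppose that every source has at most two molecules, and that $\alpha\cdot\nu_r\leq0$ for all $r$ and some $\alpha\in(0,\infty)^N$, as in a closed system. Then all solutions of \eqref{Sys} are global and bounded uniformly in time, in every dimension \cite[Theorem 1.1 and Remark 1.1]{FMT21}. For such networks our results hold for all initial data in \eqref{Sys}. For other networks boundedness is a hypothesis.
\end{remark}

\begin{remark}
Estimate \eqref{eq:hom} is relative, so it also describes the species that vanish. Its rate does not depend on the chemistry, and its constant does not deteriorate when the initial data approach an unstable equilibrium. The threshold $\gamma_*$ is sharp, while \eqref{eq:conv} can be logarithmically slow; see \S\ref{subsec:sharp}.
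\end{remark}

We begin the proof, as in \cite{BET21}, by adding a decreasing linear functional to the Boltzmann entropy. In general the sum is not a Lyapunov functional, because an irreversible flux $F$ can produce entropy at the rate $F\log(1/F)$. It does show that, up to time $t$, the solution spends only a time $O(\log t)$ away from the balanced states.

Near a balanced state, stable or not, the ratios $u_i/\ub_i$ are driven towards $1$. The reason is that a reaction between two rare molecules matters only for a product that is much rarer than both. Sorting the species by size therefore makes the equations for these ratios block triangular. A Harnack inequality bounds all their coefficients, and \eqref{eq:hom} follows.

At this point $\ub$ solves a complex balanced ODE with an integrable forcing term, and the main difficulty remains. Equilibria with the same conserved quantities can form a continuum. This happens already for $A+X\rightleftharpoons B+X$, $2X\to Y$, where the vanishing catalyst $X$ is not integrable in time. Since the potentials $\log\ub_i$ are unbounded, a finite amount of forcing may supply an infinite amount of free energy, and could conceivably move the solution along the continuum forever. We exclude this by constructing \emph{bounded} potentials which reproduce all small affinities exactly and have the correct sign on the large ones. They depend on the trajectory and are built backwards in time.

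\subsection{The structure of the work}
The entropy estimate is proved in \S\ref{sec:entropy} and estimate \eqref{eq:hom} in \S\ref{sec:hom}. The bounded potentials are the subject of \S\ref{sec:potentials}, which can be read on its own. The proofs of the main results are completed in \S\ref{sec:conv}. Examples and limitations are discussed in \S\ref{sec:final}, and two auxiliary lemmas are proved in Appendix \ref{app}.

\section{The Modified Entropy}\label{sec:entropy}
In this section we show that a bounded solution is close to a balanced state most of the time. Here and in \S\ref{sec:hom} and \S\ref{sec:conv}, $u$ is as in Theorem \ref{thm:main}. Unless stated otherwise, the positive constants $C$ and $c$ depend on $u$ only through $K$.

The following criterion is proved in Appendix \ref{app}. Its counterpart for detailed balance is \cite[Theorem 1]{GMY13}.

\begin{lemma}\label{lem:structure}
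The system is limit balanced if and only if there are $u^*\in(0,\infty)^N$ and $\ell\in\R^N$ such that $\ell\cdot\nu_r\leq0$ for all $r$ and, for every complex $y$,
\begin{equation}\label{eq:sub}
\sum_{r\in\RR_0:\,y_r'=y}\kappa_r\leq\sum_{r\in\RR:\,y_r=y}\kappa_r,
\end{equation}
where $\RR_0=\{r:\ell\cdot\nu_r=0\}$ and $\kappa_r=k_r(u^*)^{y_r}$.
\end{lemma}

\begin{remark}\label{rem:positive}
Since $R_i(u)\geq-Cu_i$, a species that is present at some time is strictly positive at all later times. The set of positive species is therefore constant on some interval $(0,t_1)$. It contains the product of each reaction whose source it contains, so by uniqueness the other species vanish for all times. Deleting them, together with the reactions in whose sources they occur, preserves the conditions of Lemma \ref{lem:structure}.
\end{remark}

Fix $u^*$ and $\ell$. Let $\YY_1$ be the set of sources of the reactions outside $\RR_0$. Let $\inn(y)$ and $\out(y)$ be the sums of $\kappa_r$ over the reactions of $\RR_0$ that enter and leave $y$. Then
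\begin{equation}\label{eq:inout}
\inn(y)\leq\out(y)\qquad\text{for }y\notin\YY_1.
\end{equation}
Put $a_y(u)=(u/u^*)^y$, with the quotient taken componentwise, and define the compact set
\[
\BB=\big\{\uh\in[0,K]^N:\ \uh^y=0\text{ for }y\in\YY_1,\quad a_{y_r}(\uh)=a_{y_r'}(\uh)\text{ for }r\in\RR_0\big\}.
\]

\begin{theorem}\label{thm:entropy}
Every state in $\BB$ is balanced. Furthermore
\begin{equation}\label{eq:flux}
\sum_{y\in\YY_1}\int_0^\infty\!\!\int_\Omega u^y\,dx\,dt\leq C,
\end{equation}
and for every $\varepsilon>0$ and $t\geq1$,
\begin{equation}\label{eq:bad}
\Big|\Big\{s\in[1,t]:\ \inf_{\uh\in\BB}\norm{u(s)-\uh}_\infty>\varepsilon\Big\}\Big|\leq C_\varepsilon(1+\log t).
\end{equation}
\end{theorem}

\begin{proof}
At $\uh\in\BB$ the inflow and outflow of $y$ are $a_y\inn(y)$ and $a_y\out(y)$. If $a_y\neq0$, the connected component of $y$ in the graph of $\RR_0$ does not meet $\YY_1$. The two sides of \eqref{eq:inout} have the same sum over this component, so they are equal on it. Hence $\uh$ is balanced.

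Consider the bounded quantities
\[
\mathcal H=\sum_i\int_\Omega\Big(u_i\log\frac{u_i}{u_i^*}-u_i+u_i^*\Big)dx,\qquad \mathcal M=\ell\cdot\ub.
\]
We have $\frac{d}{dt}\mathcal M\leq-c\sum_{y\in\YY_1}\int_\Omega u^y\,dx$, which gives \eqref{eq:flux}. Next,
\[
\log(u/u^*)\cdot R(u)=\sum_r\kappa_r\,a_{y_r}\log\frac{a_{y_r'}}{a_{y_r}}.
\]
Let $\delta\in(0,1]$. For $r\in\RR_0$ and $r\notin\RR_0$, respectively, we use
\[
a\log\frac{a'}{a}\leq a'-a-(\sqrt{a'}-\sqrt a)^2,\qquad a\log\frac{a'}{a}\leq a\log\frac1\delta+\delta a'.
\]
By \eqref{eq:inout},
\[
\sum_{r\in\RR_0}\kappa_r(a_{y_r'}-a_{y_r})=\sum_ya_y\big(\inn(y)-\out(y)\big)\leq C\sum_{y\in\YY_1}u^y.
\]
Since $u_i\leq K$, we arrive at
\[
\frac{d}{dt}\Big[\mathcal H+C\Big(1+\log\frac1\delta\Big)\mathcal M\Big]\leq-c\,\mathcal D(u)+C\delta,
\]
where
\[
\mathcal D(u)=\int_\Omega\Big(|\nabla u|^2+\sum_{r\in\RR_0}\big(\sqrt{a_{y_r'}}-\sqrt{a_{y_r}}\big)^2+\sum_{y\in\YY_1}u^y\Big)dx.
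\]
Integration over $[1,t]$ with the constant $\delta=1/t$ gives $\int_1^t\mathcal D\,ds\leq C(1+\log t)$.

By parabolic regularity, $\norm{\nabla u(s)}_\infty\leq C$ for $s\geq1$. Take any sequence of functions with values in $[0,K]^N$ that obey this bound and along which $\mathcal D\to0$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly, and its limit is a constant in $\BB$. Hence $\mathcal D(u(s))\geq c_\varepsilon>0$ on the set in \eqref{eq:bad}, and \eqref{eq:bad} follows.
\end{proof}

\section{Spatial Homogenisation}\label{sec:hom}
We now prove \eqref{eq:hom}. The ratios $\rho_i=u_i/\ub_i$ have mean one and satisfy
\begin{equation}\label{eq:rho}
\partial_t\rho_i-d_i\Delta\rho_i=\sum_rq_{ir}(t)\big(\rho^{y_r}-\overline{\rho^{y_r}}\,\rho_i\big),\qquad q_{ir}=k_r\nu_{r,i}\frac{\ub^{y_r}}{\ub_i},
\end{equation}
with Neumann conditions. We need a standard smoothing estimate, proved in Appendix \ref{app}.

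\begin{lemma}\label{lem:smooth}
Let $a\geq0$, $\tau>0$ and $T\leq s+2$. Let $g=(g_i)$ be a bounded solution on $\Omega\times[s,T]$ of $\partial_tg_i-d_i\Delta g_i=F_i$ with Neumann conditions, where $|F_i|\leq\Lambda(a+|g|)$. Then
\[
\norm{g(t)}_\infty\leq C_{\Lambda,\tau}\big(a+\norm{g(s)}_1\big),\qquad s+\tau\leq t\leq T.
\]
\end{lemma}

The next lemma holds for bounded positive solutions of every mass action system.

\begin{lemma}[Harnack inequality]\label{lem:harnack}
For $t\geq1$ we have $c\leq\rho_i\leq C$, $|q_{ir}|\leq C$ and $|\frac{d}{dt}\log\ub_i|\leq C$.
\end{lemma}

\begin{proof}
Fix $t_0\geq0$, and put $t_k=t_0+k/N$ and $T=t_0+2$. We have
\[
R_i(u)\geq-Cu_i+\sum_{r:\,\nu_{r,i}>0}k_ru^{y_r}.
\]
The Neumann heat kernel has a positive lower bound for times in a compact subset of $(0,\infty)$. Duhamel's formula therefore gives, for $s+1/N\leq t\leq s+2$,
\begin{equation}\label{eq:lower}
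u_i(x,t)\geq c\Big(\ub_i(s)+\sum_{r:\,\nu_{r,i}>0}\ \inf_{\Omega\times[s,t]}u^{y_r}\Big).
\end{equation}

We construct sets of species $\emptyset=G_0\subset\dots\subset G_N$ with $|G_k|=k$, and numbers $\alpha_j>0$, such that
\[
c\alpha_j\leq u_j\leq C\alpha_j\quad\text{on }\Omega\times[t_k,T]\quad\text{for }j\in G_k.
\]
Given $G_k$ with $k<N$, let $a$ be the largest of the following numbers:
\begin{itemize}
\item $\ub_i(t_k)$, where $i\notin G_k$;
\item $\alpha^{y_r}$, where $y_r$ is supported in $G_k$ and $\nu_{r,i}>0$ for some $i\notin G_k$.
\end{itemize}
If $i\notin G_k$ and $\nu_{r,i}\neq0$, then either $r$ is as in the second item or its source contains a species outside $G_k$. Thus
\[
|R_i(u)|\leq C\Big(a+\sum_{j\notin G_k}u_j\Big)\qquad\text{on }\Omega\times[t_k,T].
\]
Lemma \ref{lem:smooth} yields $u_i\leq Ca$ on $\Omega\times[t_{k+1},T]$ for all $i\notin G_k$. For a species $i$ that realises the maximum $a$, estimate \eqref{eq:lower} gives $u_i\geq ca$ on the same set. We add this species to $G_k$ and put $\alpha_i=a$.

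After $N$ steps every $u_i$ is comparable to $\alpha_i$ on $\Omega\times[t_0+1,T]$, which bounds $\rho_i$. If $\nu_{r,i}>0$, one more application of \eqref{eq:lower} shows that $\alpha^{y_r}\leq C\alpha_i$, so $q_{ir}\leq C$. If $\nu_{r,i}<0$, then $\ub_i$ is a factor of $\ub^{y_r}$, so $|q_{ir}|\leq C$. Finally, $\frac{d}{dt}\log\ub_i=\sum_rq_{ir}\overline{\rho^{y_r}}$.
\end{proof}

For a balanced state $\uh$, let $P$ and $Z$ be the sets of species with $\uh_i>0$ and $\uh_i=0$. Let $\RR_P$ be the set of reactions whose source is supported in $P$, and let $J=(\partial_jR_i(\uh))_{i,j\in P}$.

\begin{lemma}\label{lem:jac}
The product of each reaction in $\RR_P$ is supported in $P$. For $g\in\R^P$,
\[
\sum_{i\in P}\frac{g_i(Jg)_i}{\uh_i}=-\frac12\sum_{r\in\RR_P}k_r\uh^{y_r}\Big(\sum_{i\in P}\frac{\nu_{r,i}g_i}{\uh_i}\Big)^2.
\]
\end{lemma}

\begin{proof}
The product of a reaction in $\RR_P$ has positive inflow. It therefore has positive outflow, and so is supported in $P$. With $h_i=g_i/\uh_i$, the left-hand side equals $\sum_{\RR_P}k_r\uh^{y_r}(y_r\cdot h)(\nu_r\cdot h)$. Now
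\[
2(y_r\cdot h)(\nu_r\cdot h)=-(\nu_r\cdot h)^2+(y_r'\cdot h)^2-(y_r\cdot h)^2,
\]
and the last two terms cancel in the sum because $\uh$ is balanced.
\end{proof}

Put $\eta_i=\norm{\rho_i-1}_2$ and $\eta=\max_{1\leq i\leq N}\eta_i$. By Lemma \ref{lem:harnack}, the right-hand side of \eqref{eq:rho} is bounded by $C(|\rho-1|+\eta)$. The energy estimate and Lemma \ref{lem:smooth} then give, for $t\geq1$ and $s\geq0$,
\begin{equation}\label{eq:crude}
\eta(t)\leq C,\qquad \eta(t+s)\leq e^{Cs}\eta(t),\qquad \norm{\rho(t+1)-1}_\infty\leq C\eta(t).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\uh\in\BB$ and $\gamma\in(0,\gamma_*)$. There are $T\geq1$ and $\varepsilon>0$, depending on $u$ only through $K$, such that for all $t_0\geq1$,
\[
\norm{u(t_0)-\uh}_\infty\leq\varepsilon\quad\Longrightarrow\quad\eta(t_0+T)\leq e^{-\gamma T}\eta(t_0).
\]
\end{lemma}

\begin{proof}
We work on $[t_0,t_0+T]$. Since $R(\uh)=0$, we have $\norm{u-\uh}_\infty\leq\varepsilon':=e^{CT}\varepsilon$ there. We write $o(1)$ for quantities that tend to zero, uniformly in $u$ and in time, as $\varepsilon\to0$ with $T$ fixed. Constants may depend on $\uh$. They do not depend on $T$ once $\varepsilon$ is small.

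\emph{The species in $P$.} Let $\eta_0^2=\sum_{i\in P}\norm{u_i-\ub_i}_2^2/\uh_i$. Then $\eta_0$ is comparable to $\max_{i\in P}\eta_i$. For $j\in Z$ we have $\norm{u_j-\ub_j}_2=\ub_j\eta_j=o(1)\eta$. Hence
\[
\norm{R_P(u)-R_P(\ub)-J(u_P-\ub_P)}_2=o(1)\eta.
\]
Test the equation of $u_i$ with $(u_i-\ub_i)/\uh_i$ and sum over $P$. The Poincar\'e inequality and Lemma \ref{lem:jac} give, wherever $\eta_0>0$,
\begin{equation}\label{eq:etaP}
\dot\eta_0\leq-\gamma_*\eta_0+o(1)\eta.
\end{equation}

\emph{The species in $Z$.} List them in decreasing order of $\ub_j(t_0)$. Cut the list into blocks wherever the ratio of two consecutive values exceeds $\varepsilon^{-1/(2N)}$, and let $b(j)\in\{1,\dots,N\}$ be the number of the block of $j$. By Lemma \ref{lem:harnack}, the ratios $\ub_j/\ub_i$ change by at most a factor $e^{CT}$ on our time interval. Therefore
\begin{equation}\label{eq:blocks}
\ub_j/\ub_i=o(1)\ \text{ if }b(j)>b(i),\qquad \varepsilon'\ub_j/\ub_i=o(1)\ \text{ if }b(j)\geq b(i).
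\end{equation}
Let $i\in Z$. Testing \eqref{eq:rho} with $\rho_i-1$ gives
\[
\eta_i\dot\eta_i\leq-\gamma_*\eta_i^2+\sum_rq_{ir}X_r,\qquad X_r=\int_\Omega(\rho_i-1)(\rho^{y_r}-1)\,dx-\overline{\rho^{y_r}}\,\eta_i^2.
\]
If $\nu_{r,i}\neq0$, the source $y_r$ contains a molecule from $Z$, by Lemma \ref{lem:jac}. There are two cases.

Suppose that it contains exactly one, of species $j$. Then $\norm{\rho^{y_r}-\rho_j}_2\leq C\eta_0$. If $j=i$, this gives $|X_r|\leq C\eta_i\eta_0$. If $j\neq i$, then
\[
X_r\leq\eta_i(\eta_j-\eta_i)+C\eta_i\eta_0,\qquad 0\leq q_{ir}\leq C\min(1,\ub_j/\ub_i).
\]

Suppose that it contains at least two, counted with multiplicity. If $\nu_{r,i}<0$, one of them is of species $i$. Then $|q_{ir}|\leq C\varepsilon'$ and $q_{ir}X_r=o(1)\eta_i\eta$. If $\nu_{r,i}>0$, then
\[
X_r\leq C\eta_i\Big(\eta_0+\sum_{j\in Z:\,y_{r,j}>0}\eta_j\Big),
\]
and $0\leq q_{ir}\leq C\min(1,\varepsilon'\ub_j/\ub_i)$ for each $j$ in this sum.

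In view of \eqref{eq:blocks}, there are coefficients $p_{ij}(t)\geq0$ such that, wherever $\eta_i>0$,
\begin{equation}\label{eq:etaZ}
\dot\eta_i\leq-\gamma_*\eta_i+\sum_{b(j)=b(i)}p_{ij}(\eta_j-\eta_i)+C_1\Big(\eta_0+\sum_{b(j)<b(i)}\eta_j\Big)+o(1)\eta.
\end{equation}

\emph{Conclusion.} Fix $\gamma'\in(\gamma,\gamma_*)$ and $W\geq1$ with $C_1N/W<\gamma_*-\gamma'$. Put
\[
\theta=\max\Big(\eta_0,\ \max_{i\in Z}W^{-b(i)}\eta_i\Big).
\]
This is comparable to $\eta$, with constants independent of $T$. At an index $i\in Z$ that attains the maximum, the first sum in \eqref{eq:etaZ} is non-positive. So \eqref{eq:etaP} and \eqref{eq:etaZ} show that, for small $\varepsilon$, the right derivative of $\theta$ is at most $-\gamma'\theta$ wherever $\theta>0$. Hence $\eta(t_0+T)\leq C_2e^{-\gamma'T}\eta(t_0)$, with $C_2$ independent of $T$. We first choose $T\geq1$ with $C_2e^{-\gamma'T}\leq e^{-\gamma T}$, and then choose $\varepsilon$.
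\end{proof}

\begin{proof}[Proof of \eqref{eq:hom}]
By Lemma \ref{lem:local} and the compactness of $\BB$, there are $\varepsilon_0$ and $T_0$ with the following property. Call $s\geq1$ \emph{good} if $u(s)$ is at distance at most $\varepsilon_0$ from $\BB$ in $L^\infty(\Omega)$. Then for each good $s$ there is $T\in[1,T_0]$ with $\eta(s+T)\leq e^{-\gamma T}\eta(s)$.

Start at time $1$. From a good time advance by such a $T$. From any other time advance to the next good time, using \eqref{eq:crude}. The good times form a closed set, and by \eqref{eq:bad} the steps of the second kind occupy a part of $[1,t]$ of measure at most $C(1+\log t)$. Thus
\[
\eta(t)\leq Ct^{C}e^{-\gamma t},\qquad t\geq1.
\]
Since $\gamma<\gamma_*$ is arbitrary, the power of $t$ can be dropped. The last bound in \eqref{eq:crude} gives \eqref{eq:hom} for $t\geq2$, and Lemma \ref{lem:harnack} covers $1\leq t\leq2$.
\end{proof}

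\section{Bounded Chemical Potentials}\label{sec:potentials}
This section is finite dimensional. We consider paths driven by reactions that never run against their affinities, and by an arbitrary integrable forcing.

\begin{theorem}\label{thm:ode}
Let $\VV\subset\Z^N$ be finite and $\xi^*\in\R^N$. Let $z:[0,\infty)\to(0,K]^N$ be locally Lipschitz, and suppose that almost everywhere
\begin{equation}\label{eq:incl}
\dot z=\sum_{\nu\in\VV}j_\nu\nu+f,\qquad j_\nu\geq0,\qquad j_\nu\,\nu\cdot(\log z-\xi^*)\leq0,
\end{equation}
with $j_\nu$ measurable and $f\in L^1(0,\infty)$. Then
\begin{equation}\label{eq:diss}
\int_0^\infty\sum_{\nu\in\VV}j_\nu\min\big(1,|\nu\cdot(\log z-\xi^*)|\big)\,dt\leq C\big(1+\norm{f}_{L^1}\big),
\end{equation}
where $C$ depends only on $N$, $\VV$, $\xi^*$ and $K$. Moreover, $z(t)$ converges as $t\to\infty$.
\end{theorem}

The entropy identity gives \eqref{eq:diss} only with $\int|f|\,|\log z-\xi^*|\,dt$ on the right. The following lemma removes the logarithm. It holds for arbitrary paths.

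\begin{lemma}\label{lem:potential}
Let $\VV\subset\R^N$ be finite and $b>0$. There is $C$ with the following property. For every $T>0$ and every Lipschitz path $z:[0,T]\to(0,\infty)^N$ with $\sum_iz_i\leq1$, there is a measurable $\mu:[0,T]\to\R^N$ such that
\begin{enumerate}[(i)]
\item $|\mu|\leq C$ and $\int_0^T\mu\cdot\dot z\,dt\geq-C$;
\item for all $t$ and $\nu\in\VV$, the numbers $\nu\cdot\mu(t)$ and $\nu\cdot\log z(t)$ are equal, or both at least $b$, or both at most $-b$.
\end{enumerate}
\end{lemma}

Both proofs use the decreasing rearrangement $z^\downarrow(t)=\pi_tz(t)$. Here $\pi_t$ is the permutation that sorts the coordinates, with ties broken by index. The path $z^\downarrow$ is locally Lipschitz. Two Lipschitz functions have the same derivative almost everywhere on the set where they agree, so
\begin{equation}\label{eq:sort}
\tfrac{d}{dt}z^\downarrow=\pi_t\dot z\qquad\text{for almost all }t.
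\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:potential}]
Enlarge $\VV$ so that it is non-empty and invariant under permutations of the coordinates. By \eqref{eq:sort} we may then assume that $z_1\geq\dots\geq z_N$. Put
\[
\xi_k=\log z_k,\qquad S_k=z_k+\dots+z_N,\qquad\sigma_k=\log S_k,\qquad\sigma_0=0.
\]
Then $0\leq\sigma_k-\xi_k\leq\log N$ and $\sigma_k\leq\sigma_{k-1}$. We shall take $\mu=\xi-w+m/\varepsilon$. Here $w$ is a step function at bounded distance from $\xi$, and $m$ is a step function with values in a fixed finite set such that $\nu\cdot m$ and $\nu\cdot w$ have the same sign. Signs take the three values $+$, $0$, $-$. We construct $w$ and $m$ one coordinate at a time. A coordinate with index $0$ is always zero.

\emph{Step 1: Frames.} Let $\FF_N$ be the set of linear forms $p\mapsto\nu\cdot p$, $\nu\in\VV$. Suppose that a finite set $\FF_k$ of linear forms on $\R^k$ is given. Write each form that depends on $p_k$ as $c\,(p_k-\tau(p_1,\dots,p_{k-1}))$. Let $c_k\in(0,1]$ be a lower bound for these $|c|$, and let $\TT_k$ consist of these $\tau$ together with the form $p_{k-1}$. Let $\FF_{k-1}$ consist of the forms in $\FF_k$ that do not depend on $p_k$ and of all differences of two elements of $\TT_k$. Define
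\[
B_N=2+2\max_{\nu\in\VV}|\nu|_1,\qquad L_k=B_k/c_k\geq2,\qquad B_{k-1}=2L_k^2.
\]

Next we define finite sets $\LL_k\subset\R^k$, starting from $\LL_0=\R^0$. Choose $\delta_k>0$ such that, for each $m\in\LL_{k-1}$, distinct values of $\tau(m)$, $\tau\in\TT_k$, differ by at least $4\delta_k$. Put
\[
\LL_k=\{(m,\tau(m)+i\delta_k):\ m\in\LL_{k-1},\ \tau\in\TT_k,\ i=-3,\dots,3\}.
\]
Let $\bar m=\max_{m\in\LL_N}|m|_\infty$, $C_N=0$ and $C_{k-1}=C_k+1+4\bar m$. Only now fix $A\geq\max(1,b,\log N)$ so large that
\begin{equation}\label{eq:A}
\delta_ke^A\geq C_k+1,\qquad k=1,\dots,N.
\end{equation}

A \emph{$k$-frame} is a triple $(w,m,E)$ with $w\in\R^k$, $m\in\LL_k$ and $A\leq E\leq A\prod_{i\leq k}2L_i$, such that for each $F\in\FF_k$:
\begin{itemize}
\item $F(w)$ and $F(m)$ have the same sign;
\item either $F(w)=0$ or $|F(w)|\geq B_kE$.
\end{itemize}
The frame is \emph{valid} on a time interval if $|\sigma_i-w_i|\leq E$ there for all $i\leq k$. In that case $|\xi_i-w_i|\leq2E$. The function $(\xi_k-w_k)\dot z_k$ is the derivative of $z_k(\xi_k-w_k-1)$, and $E$ is bounded. We can therefore fix $\varepsilon>0$, independent of the path, such that
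\begin{equation}\label{eq:eps}
\varepsilon\Big|\int_I(\xi_k-w_k)\dot z_k\,dt\Big|\leq e^{w_k-2E}
\end{equation}
whenever a $k$-frame with $k\geq1$ is valid on an interval $I$. Any smaller $\varepsilon$ will also do.

\emph{Step 2: Extending a frame.} Let $(w,m,E)$ be a $(k-1)$-frame, and write $D=L_kE$ and $\delta=\delta_k$. Let $s_1<s_2<\cdots$ be the distinct values of $\tau(w)$, $\tau\in\TT_k$. By the sign condition, the corresponding values $\theta_l$ of $\tau(m)$ are well defined and strictly increasing. Moreover,
\[
s_{l+1}-s_l\geq B_{k-1}E\geq4D,\qquad\theta_{l+1}-\theta_l\geq4\delta.
\]
One of the pairs $(s_l,\theta_l)$ is $(w_{k-1},m_{k-1})$.

Call $[s_l-D,s_l+D]$ the $l$-th \emph{zone}. Define a non-decreasing step function $\Theta$ on $\R$ as follows. It equals $\theta_l$ on the $l$-th zone, and $\theta_l+2\delta$ from there up to the next zone, or up to $+\infty$ after the last one. It equals $\theta_1-2\delta$ below the first zone. Thus $\Theta$ jumps by at least $2\delta$ at both ends of each zone. There are two kinds of extension $((w,w_k),(m,m_k),E')$:
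\begin{enumerate}[(a)]
\item $w_k=s_l$, $m_k=\theta_l$ and $E'=2D$;
\item $w_k$ lies in no zone, $m_k=\Theta(w_k)\pm\delta$ with either sign, and $E'=E$.
\end{enumerate}
Both are $k$-frames. Indeed, $m_k$ has the same position among the $\theta_l$ as $w_k$ has among the $s_l$, so the signs agree. The non-zero values of the forms in $\FF_k$ at $(w,w_k)$ have modulus at least $c_kB_{k-1}E=B_kE'$ in case (a), and at least $c_kD=B_kE'$ in case (b).

\emph{Step 3: The inductive estimate.} We claim the following. If a $k$-frame $(w,m,E)$ is valid on a compact interval $I$, then $I$ can be cut into finitely many intervals, each carrying a valid $N$-frame obtained from it by successive extensions, such that the resulting step functions satisfy
\begin{equation}\label{eq:claim}
\sum_{i>k}\int_I\Big[(m_i-m_{i-1})\dot S_i+\varepsilon(\xi_i-w_i)\dot z_i\Big]dt\geq-C_ke^{w_k-2E}.
\end{equation}
This is trivial for $k=N$. Assume it for $k$, and let a $(k-1)$-frame $(w,m,E)$ be valid on $I$.

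We cut $I$ into pieces $[t^-,t^+]$, \emph{starting from its right end}. If $\sigma_k(t^+)$ lies in a zone, use extension (a) for that zone. Otherwise use (b) with $w_k=\sigma_k(t^+)$. Let $t^-$ be the last time in $I$ before $t^+$ at which $|\sigma_k-w_k|=E'$, or the left end of $I$ if there is no such time. Write $S^\pm=S_k(t^\pm)$. In case (b) choose the sign $+$ if $S^+\geq S^-$, and the sign $-$ otherwise. Then continue from $t^-$. The chosen $k$-frame is valid on its piece. On every piece except the leftmost, $\sigma_k$ changes by at least $A$. Since $\sigma_k$ is Lipschitz, there are finitely many pieces.

Introduce the convex function
\[
\Phi(S)=\int_0^S\big(\Theta(\log s)-m_{k-1}\big)\,ds.
\]
On each piece,
\[
(m_k-m_{k-1})(S^+-S^-)=\Phi(S^+)-\Phi(S^-)+\Gamma,\qquad\Gamma=\int_{S^-}^{S^+}\big(m_k-\Theta(\log s)\big)\,ds.
\]
As $\Theta$ is monotone, $\Gamma\geq0$ in case (a) and $\Gamma\geq\delta|S^+-S^-|$ in case (b). On every piece except the leftmost we have more:
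\begin{equation}\label{eq:gain}
\Gamma\geq\delta e^{w_k-E'}.
\end{equation}
In case (b) this holds because $|S^+-S^-|\geq e^{w_k}-e^{w_k-E'}$ and $E'\geq1$. In case (a), $\log s$ runs through one of the intervals $(w_k-2D,w_k-D)$ and $(w_k+D,w_k+2D)$, on which $|m_k-\Theta|\geq2\delta$. Hence $\Gamma\geq2\delta(e^{w_k-D}-e^{w_k-2D})$, which implies \eqref{eq:gain}.

Apply \eqref{eq:eps} and the induction hypothesis on each piece. The piece then contributes at least
\[
\Phi(S^+)-\Phi(S^-)+\Gamma-(C_k+1)e^{w_k-2E'}
\]
to the left-hand side of \eqref{eq:claim} with $k-1$ in place of $k$. By \eqref{eq:A} and \eqref{eq:gain}, the sum of the last two terms is non-negative, except possibly on the leftmost piece.

Throughout $I$ we have $\sigma_k\leq\sigma_{k-1}\leq w_{k-1}+E$. So $\sigma_k$ lies in or below the zone centred at $w_{k-1}$, on which $\Theta=m_{k-1}$. This has two consequences. First, $w_k\leq w_{k-1}$ on every piece, so the leftmost piece loses at most $(C_k+1)e^{w_{k-1}-2E}$. Second,
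\[
|\Phi(S_k)|\leq2\bar m\,e^{w_{k-1}-D}\leq2\bar m\,e^{w_{k-1}-2E}\qquad\text{on }I.
\]
The terms with $\Phi$ telescope, so the total is at least $-(C_k+1+4\bar m)e^{w_{k-1}-2E}$. This proves the claim.

\emph{Step 4: Conclusion.} Apply the claim on $[0,T]$ to the $0$-frame with $E=A$, and put $\mu=\xi-w+m/\varepsilon$. This function is bounded by a constant. Since $\sum_i(m_i-m_{i-1})\dot S_i=m\cdot\dot z$, estimate \eqref{eq:claim} reads $\int_0^T\mu\cdot\dot z\,dt\geq-C_0e^{-2A}/\varepsilon$. This is (i).

Let $\nu\in\VV$. If $\nu\cdot w=0$, then $\nu\cdot m=0$ and $\nu\cdot\mu=\nu\cdot\xi$. Otherwise $|\nu\cdot w|\geq B_NE$, while $|\nu\cdot(\xi-w)|\leq2|\nu|_1E$. Then $\nu\cdot\xi$ has the sign of $\nu\cdot w$ and modulus at least $E\geq b$. The number $\nu\cdot m$ has the same sign and belongs to a fixed finite set. If $\varepsilon$ is small enough, $\nu\cdot\mu$ therefore also has this sign and modulus at least $b$. This is (ii).
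\end{proof}

To pass from \eqref{eq:diss} to convergence, we subtract the entropy from a maximum of affine functions whose active slopes approximate $\log z$ to within a tolerance that depends on the slope. Approximations of this kind are the central idea of \cite{Ope26}; see also \cite[Proposition 3.5]{LNWH26}. We need one that is valid up to the boundary of the orthant with a small absolute error, and we obtain it from Dirichlet's approximation theorem.

\begin{proof}[Proof of Theorem \ref{thm:ode}]
Divide $z$, $j_\nu$ and $f$ by $NK$ and shift $\xi^*$ accordingly, so that $\sum_iz_i\leq1$. Write $\mathcal A_\nu=\nu\cdot(\log z-\xi^*)$.

\emph{Step 1: The dissipation bound.} Apply Lemma \ref{lem:potential} on $[0,T]$ with a number $b\geq1$ such that $b\geq1+|\nu\cdot\xi^*|$ for all $\nu\in\VV$. If $j_\nu>0$, then $\nu\cdot\log z\leq\nu\cdot\xi^*<b$. By (ii), either $\nu\cdot(\mu-\xi^*)=\mathcal A_\nu\leq0$ or $\nu\cdot(\mu-\xi^*)\leq-1$. Hence
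\[
\sum_\nu j_\nu\min(1,|\mathcal A_\nu|)\leq-(\mu-\xi^*)\cdot(\dot z-f).
\]
Integrate, use (i), and let $T\to\infty$. This gives \eqref{eq:diss}.

\emph{Step 2: Rational slopes.} Let $Q$ be an integer with $Q\geq12\sqrt N$ and $Q\geq12\sqrt N|\nu|_1$ for all $\nu\in\VV$. Define $Q_N=Q$ and $Q_i=Q\,Q_{i+1}\cdots Q_N$ for $i=N-1,\dots,0$. By Dirichlet's theorem on simultaneous approximation, we can fix an integer $q_0\geq1$ and $w^*\in q_0^{-1}\Z^N$ with $|w^*-\xi^*|_\infty\leq1/(q_0Q_0)$.

A \emph{label} is a sequence $(q_i,w_i)_{i=1}^N$ with $q_i/q_{i-1}\in\{1,\dots,Q_i\}$ and $w_i\in q_i^{-1}\Z$. For each label,
\begin{equation}\label{eq:Ei}
E_i:=\frac1{q_iQ_i}\leq\frac1{Qq_N},\qquad i=0,\dots,N.
\end{equation}
Let $\chi_1,\dots,\chi_N:\R\to[1,2]$ be arbitrary functions, and let $\varphi(s)=e^s-1-s$. For $v_1\geq\dots\geq v_N>0$ define
\[
\Psi_\chi(v)=\max_{\text{labels}}\ \sum_{i=1}^NU_i,\qquad U_i=\chi_i(w_i)E_i^2e^{w_i}-v_i\varphi(s_i),\qquad s_i=w_i-\log v_i.
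\]
Note that $\partial U_i/\partial v_i=s_i$. We have $\varphi(s)\leq s^2e^s$ for $|s|\leq\frac12$, and $e^s\leq2\varphi(s)+2$ for all $s$. Therefore
\begin{equation}\label{eq:U}
U_i\geq0\ \text{ if }|s_i|\leq E_i,\qquad\text{and always}\quad U_i\leq v_i\big(4E_i^2-\tfrac12\varphi(s_i)\big).
\end{equation}
In particular the maximum is attained, and locally only finitely many labels compete for it.

Take an optimal label and fix $k$. Keep its first $k-1$ entries and choose the others again, one after another, so that $|s_i|\leq E_i$ for $i\geq k$. This is possible by Dirichlet's theorem applied to $q_{i-1}\log v_i$. The terms with $i<k$ are unchanged and the new terms are non-negative. Hence the optimal label satisfies $\sum_{i\geq k}U_i\geq0$. Since $v_i\leq v_k$ for $i\geq k$, \eqref{eq:Ei} and \eqref{eq:U} give $\varphi(s_k)\leq8N/(Qq_N)^2$. As $\varphi(s)\geq\frac13\min(s^2,1)$, every optimal label satisfies
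\begin{equation}\label{eq:opt}
|w-\log v|_\infty\leq\frac{5\sqrt N}{Qq_N}.
\end{equation}

\emph{Step 3: Functions that converge along the path.} The function
\[
G_\chi(t)=\Psi_\chi(z^\downarrow(t))-(w^*-\xi^*)\cdot z(t)
\]
is locally Lipschitz. By \eqref{eq:sort}, for almost all $t$,
\[
\dot G_\chi=\zeta\cdot\dot z,\qquad\zeta=(\pi_t^{-1}w-w^*)-(\log z-\xi^*),
\]
where $w$ belongs to an optimal label at $z^\downarrow(t)$. By \eqref{eq:Ei} and \eqref{eq:opt}, $|\zeta|_\infty\leq6\sqrt N/(Qq_N)$. So $|\zeta|_\infty\leq1$, and $|\nu\cdot\zeta|\leq1/(2q_N)$ for $\nu\in\VV$.

The number $\nu\cdot\zeta+\mathcal A_\nu=\nu\cdot(\pi_t^{-1}w-w^*)$ lies in $q_N^{-1}\Z$. If it vanishes, then $|\nu\cdot\zeta|=|\mathcal A_\nu|$. If not, then $|\mathcal A_\nu|\geq1/(2q_N)\geq|\nu\cdot\zeta|$. Consequently
\[
|\dot G_\chi|\leq\sum_\nu j_\nu\min(1,|\mathcal A_\nu|)+|f|_1,
\]
and $G_\chi(t)$ converges by \eqref{eq:diss}. In particular $(\Psi_{\chi'}-\Psi_\chi)(z^\downarrow(t))$ converges for any two choices $\chi$ and $\chi'$.

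\emph{Step 4: Convergence.} Suppose that $\liminf z_k^\downarrow<\alpha<\limsup z_k^\downarrow$ for some $k$ and some $\alpha>0$. Take $\chi\equiv1$. Let $\chi'$ agree with $\chi$, except that $\chi_k'(w_k)=2$ when $e^{w_k}>\alpha$. Choose $Q$ so large that, with $h=5\sqrt N/Q$, each of the inequalities $z_k^\downarrow<\alpha e^{-h}$ and $z_k^\downarrow>\alpha e^h$ holds at arbitrarily large times.

When the first holds, \eqref{eq:opt} shows that an optimal label for $\chi'$ has $e^{w_k}<\alpha$, so $\Psi_{\chi'}=\Psi_\chi$. When the second holds, an optimal label for $\chi$ has $e^{w_k}>\alpha$, so $\Psi_{\chi'}-\Psi_\chi\geq\alpha E_k^2$. Since $E_k$ takes finitely many positive values, this contradicts Step 3.

Thus $z^\downarrow(t)$ converges. The set of limit points of $z(t)$ is then finite. It is also connected, so it is a single point.
\end{proof}

\section{Convergence to Equilibrium}\label{sec:conv}
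We now apply Theorem \ref{thm:ode} to the spatial averages.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{eq:hom} was proved in \S\ref{sec:hom}. By \eqref{eq:inout}, every complex with $\inn(y)>\out(y)$ lies in $\YY_1$. Add to $\RR_0$ reactions from these complexes to those with $\inn(y)<\out(y)$, with fluxes at $u^*$ that cancel all the imbalances. This is possible because the imbalances sum to zero. The resulting system is complex balanced at $u^*$, and its vector field $R^0$ satisfies $|R(u)-R^0(u)|\leq C\sum_{y\in\YY_1}u^y$. Thus
\[
\frac{d\ub}{dt}=R^0(\ub)+f,\qquad|f|\leq C\sum_{y\in\YY_1}\int_\Omega u^y\,dx+C\norm{u-\ub}_\infty.
\]
By \eqref{eq:flux} and \eqref{eq:hom}, $f\in L^1(1,\infty)$.

To put $R^0$ in the form \eqref{eq:incl} we use the decomposition along cuts from \cite[\S3]{Cra15}. Number the complexes $y^1,y^2,\dots$ in decreasing order of $a_y=a_y(\ub)$, breaking ties by a fixed rule. Then
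\[
R^0(\ub)=\sum_lj_l\,(y^{l+1}-y^l),
\]
where $j_l$ is the flux out of $\{y^1,\dots,y^l\}$ minus the flux into this set. At $u^*$ these two fluxes have a common value $\bar\kappa_l\geq0$. Hence $j_l\geq\bar\kappa_l(a_{y^l}-a_{y^{l+1}})\geq0$. Also $(y^{l+1}-y^l)\cdot\log(\ub/u^*)\leq0$.

So $z(t)=\ub(t+1)$ satisfies \eqref{eq:incl}, with $\xi^*=\log u^*$ and $\VV$ the set of differences of complexes. By Theorem \ref{thm:ode}, $\ub(t)$ converges to some $u_\infty$. Estimate \eqref{eq:hom} gives \eqref{eq:conv}. Finally, \eqref{eq:bad} forces $u_\infty\in\BB$, so $u_\infty$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We use the notation of Lemma \ref{lem:jac} with $\uh=u_\infty$. Constants may now depend on $u$. Recall that for $i\in Z$ every monomial in $R_i$ has a factor from $Z$.

Suppose that $Z\neq\emptyset$. The off-diagonal entries of $M$ are non-negative. By the Perron--Frobenius theorem there is a non-zero $p\geq0$ with $p^{\mathsf T}M=s(M)p^{\mathsf T}$. For $i,j\in Z$ with $i\neq j$, the function $\partial_jR_i(u_P,0)$ is a polynomial in $u_P$ with non-negative coefficients. It is therefore at least $(1-C|u-u_\infty|)M_{ij}$. Every negative term of $R_i$ contains the factor $u_i$. Consequently
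\[
R_i(u)\geq\sum_{j\in Z}M_{ij}u_j-C|u-u_\infty|\Big(u_i+\sum_{j\in Z\setminus\{i\}}M_{ij}u_j\Big),\qquad i\in Z.
\]
Multiply by $p_i$, sum, and integrate over $\Omega$. Since $\sum_{i\neq j}p_iM_{ij}=(s(M)-M_{jj})p_j$, we obtain
\[
\frac{d}{dt}\,p\cdot\ub_Z\geq\big(s(M)-C\norm{u-u_\infty}_\infty\big)\,p\cdot\ub_Z.
\]
The quantity $p\cdot\ub_Z$ is positive and tends to zero. Together with \eqref{eq:conv}, this proves that $s(M)\leq0$, and it proves (ii).

Now let $s(M)<0$, and let $V=\operatorname{span}\{\nu_r:r\in\RR_P\}\subset\R^P$. The matrix $J$ maps $\R^P$ into $V$. If the quadratic form in Lemma \ref{lem:jac} vanishes at $g\in V$, then $(g_i/u_{\infty,i})_{i\in P}$ is orthogonal to $V$, hence to $g$, and so $g=0$. Thus all eigenvalues of $J|_V$ have negative real part. The matrix $R'(u_\infty)$ is block triangular with diagonal blocks $J$ and $M$. Its non-zero eigenvalues are those of $J|_V$ and $M$, so $\omega>0$.

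Let $0<\beta<\min(\gamma_*,\omega)$. By \eqref{eq:hom},
\[
\frac{d\ub}{dt}=\sum_rk_r\big(1+O(e^{-\beta t})\big)\ub^{y_r}\nu_r.
\]
Hence $\frac{d}{dt}\ub_Z=M\ub_Z+o(|\ub_Z|)$, and $\ub_Z=O(e^{-\beta t})$. Write $\ub_P-u_{\infty,P}=g+g^\perp$ with $g\in V$ and $g^\perp\perp V$. Only reactions outside $\RR_P$ change $g^\perp$, so its derivative is $O(e^{-\beta t})$. As $g^\perp\to0$, also $g^\perp=O(e^{-\beta t})$. Finally,
\[
\dot g=Jg+o(|g|)+O(e^{-\beta t}),
\]
which gives $g=O(e^{-\beta t})$. Another use of \eqref{eq:hom} proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dz}]
We verify the conditions of Lemma \ref{lem:structure}. The existence of a suitable $u^*$ goes back to Horn \cite{Hor72}, and linear Lyapunov functions for these networks appear in \cite{ACDJ26}.

Counting dimensions shows that, in deficiency zero, every real function on the complexes has the form $y\mapsto\ell\cdot y$, up to a constant on each connected component. Apply this to the number of complexes reachable from $y$, including $y$ itself. We obtain $\ell$ with $\ell\cdot\nu_r\leq0$ for all $r$, with equality exactly when $r$ lies on a directed cycle.

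The components of the graph of $\RR_0$ are then strongly connected. So the Markov chain on the complexes with rates $k_r$, $r\in\RR_0$, has a positive stationary measure $\psi$. Applying the same observation to $\log\psi$, we find $u^*$ such that $(u^*)^y/\psi(y)$ is constant on connected components. Then $\inn(y)=\out(y)$ for all $y$, and \eqref{eq:sub} holds.

Theorem \ref{thm:main} applies, and its proof shows that $u_\infty\in\BB$. Hence $u_\infty^{y_r}=0$ for every reaction $r$ that lies on no directed cycle.
\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{Enzyme networks}
Consider substrates $S_1,\dots,S_m$, any number of enzymes $E_a$, and any finite family of steps
\[
E_a+S_i\rightleftharpoons C_\alpha\longrightarrow E_a+S_j,\qquad i<j,
\]
each with its own intermediate $C_\alpha$. Pathways may branch, merge and compete for enzymes, so the deficiency need not vanish. Lemma \ref{lem:structure} applies with $\ell=0$ on the enzymes and $\ell=-i$ on $S_i$ and its intermediates. For $u^*$ we take the value $1$ on enzymes and substrates, and balance each binding step. By Remark \ref{rem:bimolecular} all solutions are bounded.

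In the limit all intermediates vanish. Each enzyme then equals its positive total amount, so every substrate that enters a step vanishes too. The other substrates have non-decreasing means. Thus $M$ generates a Markov chain on the vanishing species that is killed with probability one, and $s(M)<0$. Every solution of every such network therefore converges exponentially. For \eqref{ER} this recovers the exponential convergence in \cite[Theorem 1.1]{BET21}.

\subsection{Sharpness}\label{subsec:sharp}
For $A\to B$ with $d_A\leq d_B$, the ratio $u_A/\ub_A$ solves the heat equation with coefficient $d_A$. So \eqref{eq:hom} fails for $\gamma>\gamma_*$.

There is no general algebraic rate in \eqref{eq:conv}. The network $2A\to B$, $A+2X\to A+Y$ has deficiency zero. With both rate constants equal to $\frac12$, it has a bounded solution with
\[
u_A=\frac1{1+t},\qquad u_X=\frac1{1+\log(1+t)}.
\]

Corollary \ref{cor:dz} fails in deficiency one. With unit rate constants, the closed bimolecular network $A+B\to2B$, $B+C\to2C$, $C+A\to2A$ has spatially constant periodic solutions, since its ODE conserves $u_A+u_B+u_C$ and $u_Au_Bu_C$.

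\subsection{What is not covered}
All diffusion coefficients must be positive, so the case of immobile enzymes in \cite[Theorem 1.2]{BET21} is not contained in our results. We prove nothing about unbounded solutions. The rate in \eqref{eq:hom} is explicit, but the constant in front of it comes from compactness. Finally, $u_\infty$ is in general not determined by the conserved quantities, and we give no formula for it.

\appendix
\section{Additional Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:structure}]
Let complex balanced systems with rate constants $k^m$ and positive balanced states $u^m=e^{\xi^m}$ converge to the given system. Dividing the balance at $y$ by $(u^m)^y$ gives
\begin{equation}\label{eq:bal}
\sum_{\tilde y}k^m_{\tilde y\to y}\,e^{-(y-\tilde y)\cdot\xi^m}=\sum_{\tilde y}k^m_{y\to\tilde y}.
\end{equation}
The right-hand side is bounded, so $\nu_r\cdot\xi^m$ is bounded below for each $r\in\RR$. Pass to a subsequence along which each $\nu_r\cdot\xi^m$ has a limit in $(-\infty,+\infty]$, and let $\RR_0$ be the set of reactions with a finite limit. The orthogonal projection of $\xi^m$ onto $\operatorname{span}\{\nu_r:r\in\RR_0\}$ converges, and we call its limit $\log u^*$. Let $-\ell$ be the complementary component of $\xi^m$ for one large $m$. Then $\ell\cdot\nu_r=0$ for $r\in\RR_0$ and $\ell\cdot\nu_r<0$ otherwise. Keep only the terms from $\RR_0$ on the left of \eqref{eq:bal} and pass to the limit. This gives \eqref{eq:sub}.

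Conversely, given $u^*$ and $\ell$, put $u_i^m=u_i^*e^{-m\ell_i}$. The ratio $(u^m)^{y_r}/(u^m)^{y_r'}$ is independent of $m$ for $r\in\RR_0$, and tends to zero otherwise. By \eqref{eq:sub}, at the state $u^m$ the inflow of $y$ exceeds its outflow by at most $o(1)(u^m)^y$. Add reactions that carry these excesses to the complexes with a deficit. Their rate constants tend to zero, and the enlarged system is complex balanced at $u^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
The Neumann heat semigroup is a contraction on each $L^p(\Omega)$. Duhamel's formula and Gronwall's inequality therefore give
\[
\norm{g(t)}_p\leq C\big(a+\norm{g(s')}_p\big),\qquad s\leq s'\leq t\leq T.
\]
If $1/p-1/q=1/n$, then $e^{d_it\Delta}$ maps $L^p(\Omega)$ to $L^q(\Omega)$ with norm at most $Ct^{-1/2}$ for $0<t\leq2$, by the kernel bound in \cite[Theorem 3.2.9]{Dav89}. A second use of Duhamel's formula gives
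\[
\norm{g(s'+\tau/n)}_q\leq C\big(a+\norm{g(s')}_p\big).
\]
In $n$ such steps we pass from $p=1$ at time $s$ to $q=\infty$ at time $s+\tau$. The first estimate carries the bound up to time $T$.
\end{proof}

\begin{thebibliography}{LNWH26}

\bibitem[ACDJ26]{ACDJ26}
P.~Agarwal, G.~Craciun, A.~Deshpande, and J.~Jin.
Extinction in reaction network models.
arXiv:2601.08801, 2026.

\bibitem[BET21]{BET21}
M.~Braukhoff, A.~Einav, and B.~Q. Tang.
Quantitative dynamics of irreversible enzyme reaction-diffusion systems.
arXiv:2104.01095, 2021.

\bibitem[Cra15]{Cra15}
G.~Craciun.
Toric differential inclusions and a proof of the global attractor conjecture.
arXiv:1501.02860, version 3.

\bibitem[Dav89]{Dav89}
E.~B. Davies.
\emph{Heat Kernels and Spectral Theory}.
Cambridge University Press, 1989.

\bibitem[DF06]{DF06}
L.~Desvillettes and K.~Fellner.
Exponential decay toward equilibrium via entropy methods for reaction-diffusion equations.
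\emph{J. Math. Anal. Appl.}, 319:157--176, 2006.

\bibitem[DFT17]{DFT17}
L.~Desvillettes, K.~Fellner, and B.~Q. Tang.
Trend to equilibrium for reaction-diffusion systems arising from complex balanced chemical reaction networks.
\emph{SIAM J. Math. Anal.}, 49:2666--2709, 2017.

\bibitem[Fei87]{Fei87}
M.~Feinberg.
Chemical reaction network structure and the stability of complex isothermal reactors I. The deficiency zero and deficiency one theorems.
\emph{Chem. Eng. Sci.}, 42:2229--2268, 1987.

\bibitem[FMT21]{FMT21}
K.~Fellner, J.~Morgan, and B.~Q. Tang.
Uniform-in-time bounds for quadratic reaction-diffusion systems with mass dissipation in higher dimensions.
\emph{Discrete Contin. Dyn. Syst. Ser. S}, 14:635--651, 2021. arXiv:1906.06902.

\bibitem[FPT17]{FPT17}
K.~Fellner, W.~Prager, and B.~Q. Tang.
The entropy method for reaction-diffusion systems without detailed balance: first order chemical reaction networks.
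\emph{Kinet. Relat. Models}, 10:1055--1087, 2017.

\bibitem[FT18]{FT18}
K.~Fellner and B.~Q. Tang.
Convergence to equilibrium of renormalised solutions to nonlinear chemical reaction-diffusion systems.
\emph{Z. Angew. Math. Phys.}, 69(3), 2018. arXiv:1708.01427.

\bibitem[GMY13]{GMY13}
A.~N. Gorban, E.~M. Mirkes, and G.~S. Yablonsky.
Thermodynamics in the limit of irreversible reactions.
\emph{Physica A}, 392:1318--1335, 2013. arXiv:1207.2507.

\bibitem[GY11]{GY11}
A.~N. Gorban and G.~S. Yablonsky.
Extended detailed balance for systems with irreversible reactions.
\emph{Chem. Eng. Sci.}, 66:5388--5399, 2011. arXiv:1101.5280.

\bibitem[HJ72]{HJ72}
F.~Horn and R.~Jackson.
General mass action kinetics.
\emph{Arch. Rational Mech. Anal.}, 47:81--116, 1972.

\bibitem[Hor72]{Hor72}
F.~Horn.
Necessary and sufficient conditions for complex balancing in chemical kinetics.
\emph{Arch. Rational Mech. Anal.}, 49:172--186, 1972.

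\bibitem[LNWH26]{LNWH26}
H.~Lv, C.~Ni, M.~Wang, and S.~He.
Global convergence of detailed balanced mass action systems.
arXiv:2610.30808, 2026.

\bibitem[MHM15]{MHM15}
A.~Mielke, J.~Haskovec, and P.~A. Markowich.
On uniform decay of the entropy for reaction-diffusion systems.
\emph{J. Dynam. Differential Equations}, 27:897--928, 2015.

\bibitem[NT24]{NT24}
T.~L. Nguyen and B.~Q. Tang.
Stability analysis of irreversible chemical reaction-diffusion systems with boundary equilibria.
arXiv:2410.22928, 2024.

\bibitem[Ope26]{Ope26}
OpenAI.
Boundedness and persistence of weakly reversible mass-action systems.
Preprint, \texttt{github.com/openai/math}, September 2026.

\end{thebibliography}
\end{document}
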